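\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\a{\alpha}
\def\b{\beta}
\def\l{\langle} \def\r{\rangle}
\def\Ga{\Gamma}
\def\O{\mathbf{O}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\A{\mathrm{A}}
\newcommand\Sy{\mathrm{S}}
\newcommand\D{\mathrm{D}}
\newcommand\C{\mathbf{C}}
\newcommand\Aut{\mathbf{Aut}}
\newcommand\Cay{\mathbf{Cay}}
\newcommand\Core{\mathbf{core}}
\newcommand\soc{\mathbf{soc}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\ov{\overline}

\newtheorem{myth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Cubic Cayley graphs]{Transitive groups on cubic graphs \\ and the normality of Cayley graphs}
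\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cayley graph of a group $R$ is normal if $R$ is a normal subgroup of its automorphism group. Fang, Li, Wang and Xu proved in 2002 that all connected cubic Cayley graphs of many finite simple groups are normal, leaving open most groups of Lie type in characteristic $2$. We finish the classification: a finite simple group has a nonnormal connected cubic Cayley graph if and only if it is $\A_{47}$ or $\A_{2^m-1}$ with $m\ge 4$. This follows from a description of the transitive maximal subgroups of a group acting on a cubic graph transitively on vertices but not on arcs. The description applies to all finite groups. It shows that, unless $R$ has one of a few explicit sections, a non-symmetric connected cubic graph $\Cay(R,S)$ has automorphism group $R$ exactly when no nontrivial automorphism of $R$ preserves $S$.
\end{abstract}
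\maketitle
\parskip 2pt

\section{Introduction}\label{sct=Int}

Groups and graphs are finite throughout, and graphs are undirected, without loops or multiple edges.

Let $\Ga=(V,E)$ be a graph and $G\le\Aut(\Ga)$. We write $G_\a$ for the stabilizer of a vertex $\a$ and $\Ga(\a)$ for its set of neighbors. We call $\Ga$ $G$-symmetric if $G$ is transitive on the arcs of $\Ga$, and symmetric if this holds for $G=\Aut(\Ga)$. For a group $R$ and an inverse-closed subset $S$ of $R\setminus\{1\}$, the Cayley graph $\Cay(R,S)$ has vertex set $R$ and edges $\{x,sx\}$ with $s\in S$. Right multiplication makes $R$ a regular group of automorphisms. By Godsil \cite{Godsil81}, its normalizer in the full automorphism group is $R{:}\Aut(R,S)$, where $\Aut(R,S)$ is the stabilizer of $S$ in $\Aut(R)$. The graph is normal \cite{Xu98} if this normalizer is the full automorphism group. It is a graphical regular representation (GRR) if $R$ is the full automorphism group.

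Thus $\Aut(R,S)=1$ is necessary for a GRR. The question of when it is sufficient goes back to Godsil \cite{Godsil81,Godsil83}, who paid particular attention to cubic graphs. For a nonabelian simple group $T$, it leads to the problem of deciding whether $T$ has a nonnormal connected cubic Cayley graph. Among symmetric graphs there are just two examples, both with $T=\A_{47}$, see \cite{XFWX05,XFWX07,LL09}. For arbitrary cubic graphs, Fang, Li, Wang and Xu \cite{FLWX} and Zhang and Fang \cite{ZF} reduced the candidates for $T$ to $\A_{47}$, the groups $\A_{2^m-1}$ with $m\ge 3$, and the groups of Lie type in characteristic $2$ outside several families of bounded rank. Chen, Xia and Zhou \cite{CXZ} then constructed an example on $\A_{2^m-1}$ for every $m\ge 4$. Work on cubic GRRs \cite{Spiga,Xia} treats suitably chosen connection sets, but to our knowledge the groups in characteristic $2$ have remained undecided. Beyond simple groups, Deng, Li and Yu \cite{DLY} recently proved that connected symmetric cubic Cayley graphs of $T^k$ are normal for $k\ge 2$. In this paper we solve the problem for simple groups, as a case of results on arbitrary groups.

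Our approach comes from the study by Li and Lu \cite{LL21} of symmetric graphs of prime valency. They read the transitivity of a subgroup $T$ as a factorization $G=TG_\a$ and pass to a quotient of $G$ whose socle can be identified. Solvable normal subgroups are then removed by showing that a nontrivial module would be too large for the factorization, see \cite[Lemmas 3.2 and 9.1]{LL21}. In their setting $|G_\a|$ is bounded in terms of the valency. For non-symmetric cubic graphs it is an unbounded power of $2$, and the known bounds on representation degrees do not suffice. For instance, $\SL_k(2)$ has a module of order $2^k$ and $2$-subgroups of order $2^{k(k-1)/2}$. We obtain the required bound from the graph instead: an irreducible module over $\FF_2$ on which $G_\a$ acts nontrivially has order greater than $|G_\a|$ (Corollary \ref{module}). We work under the following assumptions.

\begin{hypothesis}\label{hypo}
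$\Ga=(V,E)$ is a connected cubic graph and $G\le\Aut(\Ga)$, where
\begin{itemize}
\item[(I)] $G$ is transitive on $V$, and $G_\a\ne1$ for $\a\in V$;
\item[(II)] $\Ga$ is not $G$-symmetric.
\end{itemize}
\end{hypothesis}

Let $\soc(G)$ be the socle of $G$, let $\Core_G(M)$ be the largest normal subgroup of $G$ inside $M$, and let $\D_{2k}$ be the dihedral group of order $2k$. The next result is proved in Section \ref{sct=max}, after the preparation in Sections \ref{sct=pre} and \ref{sct=lim}.

\begin{myth}\label{th-1}
Assume Hypothesis {\rm\ref{hypo}}. Let $M$ be a maximal subgroup of $G$ which is transitive on $V$, and let $K=\Core_G(M)$. Then one of the following holds.
\begin{itemize}
\item[(1)] $|G:M|=2$.
\item[(2)] $G_\a K/K=\soc(G/K)$ is an elementary abelian $2$-group, with complement $M/K\cong\D_{2k}$ for some odd $k\ge3$.
\item[(3)] $K$ is semiregular on $V$, $\soc(G/K)\cong L^\ell$ and $(M/K)\cap\soc(G/K)\cong P^\ell$, where $(L,P)$ is $(\A_{2^r},\A_{2^r-1})$ with $r\ge3$ or $(\PSL_2(7),\ZZ_7{:}\ZZ_3)$. Every vertex-stabilizer normalizes each simple factor of $\soc(G/K)$.
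\end{itemize}
If $G$ has no subgroup of index $2$, then $G/K\cong\A_{2^m}$ and $M/K\cong\A_{2^m-1}$ for some $m\ge4$.
\end{myth}

Let $\O^2(R)$ be the smallest normal subgroup of $R$ whose quotient is a $2$-group. In Section \ref{sct=sub} we apply Theorem \ref{th-1} to Godsil's question, and show that none of the exceptions below can be dropped from the first assertion.

\begin{myth}\label{th-2}
Let $R$ be a group such that
\begin{itemize}
\item[(1)] $R$ has no quotient $\D_{2p}$ with $p$ an odd prime; and
\item[(2)] $\O^2(R)$ has no quotient $\ZZ_7{:}\ZZ_3$ or $\A_{2^r-1}$ with $r\ge3$.
\end{itemize}
If $\Ga$ is a connected cubic graph, $R\le X\le\Aut(\Ga)$, $R$ is vertex-transitive and $\Ga$ is not $X$-symmetric, then $R$ is subnormal in $X$. In particular, a non-symmetric connected cubic graph $\Cay(R,S)$ is a GRR if and only if $\Aut(R,S)=1$.
\end{myth}

The classification is completed in Section \ref{sct=cay}. The symmetric case and the existence of the examples are quoted from \cite{LL09,CXZ}. What is new is that there are no further groups, together with the structure of $\Aut(\Ga)$ at Line 2 of Table \ref{exceptions}.

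\begin{myth}\label{th-3}
Let $R$ be a group with no subgroup of index $2$, and let $\Ga$ be a nonnormal connected cubic Cayley graph of $R$. Then $R$ has a quotient $\A_{47}$ or $\A_{2^m-1}$ with $m\ge4$. If $R$ is simple, then $R$ and $\Aut(\Ga)$ are given in Table {\rm\ref{exceptions}}. Conversely, every group $R$ in the table has a nonnormal connected cubic Cayley graph.
\end{myth}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|l|}\hline
\mbox{Line}&R&\Aut(\Ga)&\Ga\\ \hline
1&\A_{47}&\A_{48}&\mbox{symmetric}\\ \hline
2&\A_{2^m-1},\ m\ge4&\mbox{contains }\A_{2^m}\mbox{ with index at most }2&\mbox{not symmetric}\\ \hline
\end{array}
\]
\caption{\small Simple groups with a nonnormal cubic Cayley graph.}\label{exceptions}
\end{table}

For example, every connected cubic Cayley graph of a perfect group is normal when the group has no alternating quotient from the table. This covers all quasisimple groups of Lie type, their direct powers, and the groups $\SL_k(\ZZ/N\ZZ)$ with $k\ge3$. Nothing similar holds in valency $4$, see Remark \ref{val4}.

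\section{Preliminaries}\label{sct=pre}

This section records the results that we quote and the structure of the vertex-stabilizers.

\subsection{Primitive groups}
Part (1) of the next lemma is the case $p=2$ of Guralnick's theorem \cite[Theorem 1]{Gur}. Part (2) follows from it and the O'Nan--Scott Theorem \cite[Chapter 4]{DM}.

\begin{lemma}\label{prim}
\begin{itemize}
\item[(1)] If a nonabelian simple group $L$ has a proper subgroup of index $2^r$, then $r\ge3$ and the action on its cosets is the natural action of $\A_{2^r}$, or that of $\PSL_2(p)$ on the projective line, where $p=2^r-1$ is a prime.
\item[(2)] Let $Y$ be a primitive group of degree $2^m$. Then either $\soc(Y)$ is elementary abelian and regular, or $m=r\ell$ and
\[L^\ell=\soc(Y)\le Y\le \widehat L\wr\Sy_\ell\]
in product action on $\Delta^\ell$. Here $L$ acts on $\Delta$ as in {\rm(1)}, $\widehat L$ is $\Sy_{2^r}$ or $\PGL_2(p)$ respectively, and $Y$ is transitive on the $\ell$ coordinates.
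\end{itemize}
\end{lemma}

\subsection{Symmetric graphs}
For a normal subgroup $K$ of $X\le\Aut(\Ga)$, let $\Ga_K$ be the graph on the $K$-orbits in which two orbits are adjacent when some edge of $\Ga$ joins them. The following is a case of \cite[Theorem 9]{Lorimer}.

\begin{lemma}\label{quot}
Let $\Ga$ be a connected $X$-symmetric cubic graph, and let $K\unlhd X$ have at least three orbits on the vertices. Then $\Ga_K$ is a connected cubic graph, and $X/K$ acts on it faithfully and transitively on arcs.
\end{lemma}

Li and Lu \cite[Theorem 1.1]{LL09} listed the connected symmetric cubic Cayley graphs in which the regular group is core-free. We need only this consequence of their list.

\begin{lemma}\label{corefree}
Let $\Ga$ be a connected symmetric cubic Cayley graph of $R$ with $\Core_{\Aut(\Ga)}(R)=1$. Then either $R$ has a subgroup of index $2$, or $R\cong\A_{47}$ and $\Aut(\Ga)\cong\A_{48}$. The latter case occurs.
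\end{lemma}

\subsection{Stabilizers}\label{stabs}
Assume Hypothesis \ref{hypo}. The description of $G_\a$ given here is known, see Glauberman \cite{Glauberman}, Djokovi\'c \cite{Djokovic} and Maru\v si\v c and Nedela \cite{MN}. We include proofs because we need the action on the graph as well as the abstract group.

Since $\Ga$ is connected and $G_\a\ne1$, the group $G_\a$ acts nontrivially on $\Ga(\a)$. By (II), it fixes one neighbor $\a'$ and interchanges the other two. The map $\a\mapsto\a'$ commutes with $G$. Comparing orders gives $G_\a=G_{\a'}$, and so $\a''=\a$.

Write $\a\to\b$ if $\b\in\Ga(\a')\setminus\{\a\}$. Then $\a$ has two successors, which are interchanged by $G_\a$. It also has two predecessors, namely the vertices $\gamma'$ with $\gamma\in\Ga(\a)\setminus\{\a'\}$. Suppose that $W$ is a nonempty subset of $V$ closed under taking successors. Counting the pairs $\a\to\b$ with $\b\in W$ shows that $W$ is closed under taking predecessors. Hence $W\cup W'$ is closed under adjacency, and
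\begin{equation}\label{closed}
V=W\cup W'.
\end{equation}

A $k$-walk is a sequence $\b_0\to\b_1\to\cdots\to\b_k$. There are $2^k|V|$ of these. Let $n\ge1$ be the largest integer such that $G$ is transitive on the $n$-walks. Fix $\a\in V$ and $g\in G$ with $\a\to\a^g$, and put $\a_i=\a^{g^{i-1}}$ for $i\in\ZZ$.

\begin{lemma}\label{chain}
The group $G$ is regular on the $n$-walks, and so $|G_\a|=2^n$. There are involutions $x_i$, $i\in\ZZ$, with $x_i^g=x_{i+1}$ and the following property. For $i\le j<i+n$, the group $\l x_i,\dots,x_j\r$ has order $2^{j-i+1}$ and is the stabilizer of the walk $\a_{j-n+1}\to\cdots\to\a_i$. In particular, $G_\a=\l x_1,\dots,x_n\r$.
\end{lemma}
\proof
By the choice of $n$, the stabilizer of an $n$-walk fixes both successors of its last vertex. It therefore fixes the two $n$-walks obtained by moving one step forward. By induction it fixes pointwise a nonempty set closed under taking successors, and it is trivial by (\ref{closed}).

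It follows that the stabilizer of a $k$-walk has order $2^{n-k}$ for $0\le k\le n$. Let $x_i$ generate the stabilizer of $\a_{i-n+1}\to\cdots\to\a_i$. Then $x_i^g=x_{i+1}$. Let $i\le j<i+n$. The elements $x_i,\dots,x_j$ fix the walk in the statement, whose stabilizer has order $2^{j-i+1}$. Now $x_i$ moves $\a_{i+1}$, while $x_{i+1},\dots,x_j$ fix it. So $|\l x_i,\dots,x_j\r|\ge2^{j-i+1}$ by induction on $j-i$, and the lemma follows.
\qed

\vskip 5pt
In particular, for $i\le j<i+n$, each element of $\l x_i,\dots,x_j\r$ is uniquely a product $x_i^{e_i}\cdots x_j^{e_j}$ with exponents $0$ or $1$. Set
\[D=\l x_i\mid i\in\ZZ\r.\]

\begin{lemma}\label{D}
The group $D$ is generated by the vertex-stabilizers, and so $D\unlhd G$. The quotient $G/D$ is generated by two elements of order at most $2$. Thus it is trivial, of order $2$, or dihedral.
\end{lemma}
\proof
The group $\l G_\a,g\r$ normalizes $D$, and its orbit $W$ containing $\a$ is closed under taking successors. Hence $G_{\b'}=G_\b\le D$ for all $\b\in W$, and the first claim follows from (\ref{closed}).

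An element $a$ mapping $\a$ to $\a'$ interchanges these two vertices. Since $G$ is transitive on the arcs $(\gamma,\delta)$ with $\delta\ne\gamma'$, some $b\in G$ interchanges $\a$ with a neighbor other than $\a'$. Then $a^2,b^2\in G_\a\le D$, and $G=\l G_\a,a,b\r$ as $\Ga$ is connected.
\qed

\begin{lemma}\label{abelian}
Let $d\le n$ be maximal such that $\l x_1,\dots,x_d\r$ is abelian. Then $3d\ge2n$.
\end{lemma}
\proof
Assume that $d<n$. Then $[x_i,x_j]=1$ for $|i-j|<d$, and $[x_i,x_{i+d}]\ne1$. For $i<j<i+n$, the subgroups $\l x_i,\dots,x_{j-1}\r$ and $\l x_{i+1},\dots,x_j\r$ have index $2$ in $\l x_i,\dots,x_j\r$. Hence $[x_i,x_j]$ lies in their intersection $\l x_{i+1},\dots,x_{j-1}\r$. Write $z=[x_1,x_{d+1}]$ as a product of distinct elements $x_i$. Let $p$ and $q$ be the least and greatest indices that occur, so that $2\le p\le q\le d$.

Suppose that $p+d\le n$, and let $y=x_{p+d}$. Then $y$ commutes with $x_{d+1}$, and $x_1^y=x_1u$ with $u\in\l x_2,\dots,x_{p+d-1}\r$. The element $u$ commutes with both $x_{d+1}$ and $z$. Thus $z^y=[x_1u,x_{d+1}]=z$. But $y$ commutes with $x_{p+1},\dots,x_q$ and not with $x_p$, a contradiction. Therefore $p\ge n-d+1$.

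The same argument, with each index $i$ replaced by $d+2-i$, gives $d+2-q\ge n-d+1$. Adding the two inequalities and using $p\le q$, we get $3d\ge2n$.
\qed

\section{Limitations on modules, quotients and factors}\label{sct=lim}

We keep Hypothesis \ref{hypo} and the notation of Subsection \ref{stabs}. The first lemma is the source of our bound on representation degrees.

\begin{lemma}\label{fixed}
Let $U$ be a finite-dimensional $G$-module over a field, and let $j\ge0$. If $\C_U(x_1,\dots,x_j)\ne\C_U(D)$, then $\dim U-\dim\C_U(D)>j$.
\end{lemma}
\proof
Put $U_0=U$ and $U_i=\C_U(x_1,\dots,x_i)$ for $i\ge1$. These subspaces form a descending chain, and all contain $\C_U(D)$. Suppose that $U_i=U_{i+1}$ for some $i\ge0$. Then
\[U_i=U_{i+1}\le\C_U(x_2,\dots,x_{i+1})=U_i^g,\]
and so $U_i$ is $g$-invariant. As $x_1$ centralizes $U_i=U_{i+1}$, so does each conjugate of $x_1$ under $\l g\r$. Hence $U_i=\C_U(D)$.

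Thus $U_j\ne\C_U(D)$ implies $U_0>U_1>\cdots>U_{j+1}\ge\C_U(D)$, as required.
\qed

\begin{corollary}\label{module}
If $U$ is an irreducible $\FF_2G$-module on which $G_\a$ acts nontrivially, then $|U|>|G_\a|$.
\end{corollary}
\proof
Since $D\unlhd G$ and $D$ acts nontrivially, $\C_U(D)=0$. On the other hand, $\C_U(G_\a)\ne0$ because $G_\a$ is a $2$-group. Lemma \ref{fixed} with $j=n$ gives $\dim U>n$.
\qed

\begin{corollary}\label{orbits}
Let $G$ act on a set of size $\ell$, and let $j\ge\ell-1$. Then $\l x_1,\dots,x_j\r$ and $D$ have the same orbits on this set.
\end{corollary}
\proof
Apply Lemma \ref{fixed} to the permutation module. There the fixed space of a subgroup has dimension equal to the number of its orbits.
\qed

\begin{lemma}\label{collapse}
Let $K\unlhd G$, and use bars for images in $G/K$. Suppose that $K_\a\ne1$, or that $\ov x_j\in\l\ov x_1,\dots,\ov x_{j-1}\r$ for some $1\le j\le n+1$. Then $\ov D$ is a $2$-group.
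\end{lemma}
\proof
A nontrivial element of $K_\a$ has the form $x_1^{e_1}\cdots x_{j-1}^{e_{j-1}}x_j$ with $j\le n$. So the first condition implies the second. Under the second, the $2$-group $Y=\l\ov x_1,\dots,\ov x_{j-1}\r$ contains $\ov x_1$ and satisfies $Y^{\ov g}\le Y$. Hence $\ov g$ normalizes $Y$, and $\ov D=Y$.
\qed

\vskip 5pt
A transitive subgroup $M$ gives the factorization $G=MG_\a$. We sharpen this to an exact factorization.

\begin{lemma}\label{exact}
Let $M$ be a proper subgroup of $G$ which is transitive on $V$. Then $|G:M|=2^m$ with $1\le m\le n$, and $\l x_1,\dots,x_m\r$ acts regularly on the set of cosets of $M$.
\end{lemma}
\proof
We have $|G:M|=|G_\a:M_\a|=2^m$, where $|M_\a|=2^{n-m}$. We claim that $M$ is regular on the $(n-m)$-walks. This is clear if $M_\a=1$. Otherwise $M$ satisfies Hypothesis \ref{hypo} and defines the same map $\b\mapsto\b'$ as $G$, so the claim follows from Lemma \ref{chain} applied to $M$. Now $\l x_1,\dots,x_m\r$ is the stabilizer in $G$ of an $(n-m)$-walk. Hence it meets $M$ trivially, and its product with $M$ is $G$.
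\qed

\section{The proof of Theorem \ref{th-1}}\label{sct=max}

Let $M$ and $K$ be as in Theorem \ref{th-1}, and use bars for images in $G/K$. Then $\ov G$ is a primitive group on the set $\Omega$ of cosets of $M$. By Lemma \ref{exact}, $|\Omega|=2^m$ with $m\le n$, and $G_\a$ is transitive on $\Omega$.

\begin{lemma}\label{two}
If $\ov D$ is a $2$-group, then part {\rm(1)} or {\rm(2)} of Theorem {\rm\ref{th-1}} holds.
\end{lemma}
\proof
The largest normal $2$-subgroup of $\ov G$ is nontrivial. By primitivity it is elementary abelian and regular, and equals $\soc(\ov G)$. It contains $\ov D$, which contains the transitive group $\ov{G_\a}$, and so these three groups coincide. Thus $\ov M\cong\ov G/\ov D$ has no nontrivial normal $2$-subgroup. By Lemma \ref{D}, either $\ov M=1$, which gives $|G:M|=2$, or $\ov M\cong\D_{2k}$ with $k\ge3$ odd.
\qed

\begin{lemma}\label{nontwo}
If $\ov D$ is not a $2$-group, then part {\rm(3)} of Theorem {\rm\ref{th-1}} holds.
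\end{lemma}
\proof
By Lemma \ref{collapse}, $K$ is semiregular on $V$.

Suppose that $U=\soc(\ov G)$ is abelian. Then $U$ is an irreducible $\FF_2G$-module of order $2^m\le|G_\a|$. By Corollary \ref{module}, $G_\a$ centralizes $U$, and hence so does $D$. As $U$ is self-centralizing in $\ov G$, we get $\ov D\le U$, a contradiction.

By Lemma \ref{prim}, we now have $\Omega=\Delta^\ell$ and $L^\ell\le\ov G\le\widehat L\wr\Sy_\ell$, where $|\Delta|=2^r$, $r\ge3$ and $m=r\ell$. Let $d$ be as in Lemma \ref{abelian}, and set
\[e=\min\{d,m\},\qquad A=\l x_1,\dots,x_e\r.\]
Then $A$ is elementary abelian of order $2^e$, and it is semiregular on $\Omega$ by Lemma \ref{exact}. Since $d\ge 2n/3\ge2m/3$, we have
\begin{equation}\label{e}
e\ge 2r\ell/3\ge2\ell.
\end{equation}
By Corollary \ref{orbits}, $A$ and $D$ have the same orbits on the $\ell$ coordinates. Let $t$ be their number. They all have length $\ell/t$, because $D\unlhd G$.

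Take one such orbit $I$. As $A$ is elementary abelian, $A=A_0\times A_1$, where $A_0$ fixes $I$ pointwise and $A_1$ is regular on $I$. A point of $\Delta^I$ fixed by $A_1$ is determined by one of its entries, and that entry is arbitrary. So $A_1$ has exactly $2^r$ fixed points in $\Delta^I$, and they form an $A$-invariant set. Taking the product of these sets over all $t$ orbits, we obtain an $A$-invariant subset of $\Omega$ of size $2^{rt}$. Since $A$ is semiregular, $e\le rt$. By (\ref{e}), $\ell/t\le3/2$, and therefore $t=\ell$. Thus $D$ normalizes each simple factor of $\soc(\ov G)$.

Finally, let $L=\PSL_2(p)$ with $p=2^r-1$. Then $A$ embeds in $\PGL_2(p)^\ell$. The Sylow $2$-subgroups of $\PGL_2(p)$ are dihedral, so $e\le2\ell$. Now (\ref{e}) forces $r=3$. Hence $p=7$, and the point-stabilizer in $L$ is $\ZZ_7{:}\ZZ_3$.
\qed

\vskip 5pt
It remains to prove the last assertion of Theorem \ref{th-1}.

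\begin{lemma}\label{perfect}
If $G$ has no subgroup of index $2$, then $m\ge4$, $\ov G\cong\A_{2^m}$ and $\ov M\cong\A_{2^m-1}$.
\end{lemma}
\proof
By Lemma \ref{D}, $G=D$. So $\ov D=\ov G$ is not a $2$-group, and Lemma \ref{nontwo} applies with $\ell=1$. As $|\widehat L:L|=2$, we have $\ov G=L$. We only need to exclude $m=3$. Suppose then that $|\Omega|=8$.

Assume that $d\ge3$. By Lemma \ref{exact}, the group $\l x_1,x_2,x_3\r$ and its conjugate $\l x_2,x_3,x_4\r$ are elementary abelian and regular on $\Omega$. Then $B=\l x_2,x_3\r$ has two orbits on $\Omega$, and each of $x_1$ and $x_4$ centralizes $B$ and interchanges these orbits. Choose $y\in B$ such that $x_1$ and $x_4y$ agree at some point. They agree on the $B$-orbit of that point, since they centralize $B$. They also agree on the other orbit, since they are involutions. Thus $\ov x_4\in\l\ov x_1,\ov x_2,\ov x_3\r$, and $\ov D$ is a $2$-group by Lemma \ref{collapse}, a contradiction.

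Hence $d\le2$, and Lemma \ref{abelian} gives $n=m=3$ and $d=2$. So $G_\a\cong\D_8$ is regular on $\Omega$, and $M$ is regular on $V$. Let $a\in M$ map $\a$ to $\a'$. Then $a$ is an involution normalizing $G_\a$. By Lemma \ref{chain}, the pointwise stabilizers in $G_\a$ of $\Ga(\a)$ and $\Ga(\a')$ are $\l x_1,x_2\r$ and $\l x_2,x_3\r$. Thus $a$ interchanges the two four-subgroups of $G_\a$. It also inverts $x_1x_1^a$, which has order $4$. Therefore $a$ centralizes exactly two elements of $G_\a$.

Identify $\Omega$ with $G_\a$ by $h\mapsto Mh$. Then $a$ acts on $\Omega$ by conjugation, and so it is a product of three transpositions. This is impossible, as the simple group $\ov G$ consists of even permutations.
\qed

\section{The proof of Theorem \ref{th-2}}\label{sct=sub}

Let $\Ga$, $R$ and $X$ be as in Theorem \ref{th-2}, and suppose that $R$ is not subnormal in $X$. Choose a chain $R=M_0<M_1<\cdots<M_k=X$ with each term maximal in the next. Let $i$ be least such that $M_{i-1}$ is not normal in $M_i$, and put $M=M_{i-1}$ and $G=M_i$. Then $G$ satisfies Hypothesis \ref{hypo}. The earlier steps of the chain have index $2$, and so $\O^2(R)=\O^2(M)$.

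Since $G=RG_\a=RD$, the group $G/D$ is a quotient of $R$. By Lemma \ref{D} and condition (1), $G/D$ is a $2$-group. This excludes part (2) of Theorem \ref{th-1}, and part (1) is excluded by the choice of $i$. So part (3) holds. Then $G$ permutes the simple factors of $\soc(G/K)$ through the $2$-group $G/D$. As $|\widehat L:L|=2$, the socle has $2$-power index in $G/K$. Hence $\O^2(M/K)\cong P^\ell$. Thus $P$ is a quotient of $\O^2(M)=\O^2(R)$, contrary to condition (2). This proves that $R$ is subnormal in $X$.

Now let $\Ga=\Cay(R,S)$ and $X=\Aut(\Ga)$. If $\Aut(R,S)=1$, then $R$ is both subnormal and self-normalizing in $X$, and so $X=R$. The converse is clear. \qed

\begin{remark}
Each excluded quotient in Theorem \ref{th-2} occurs for a regular subgroup $R$ which is not subnormal in $X$, and for which no other excluded quotient is present.

(i) Let $p$ be an odd prime. Take the vertices $(i,\epsilon,\pm)$ with $i\in\ZZ_p$ and $\epsilon\in\ZZ_2$. Join $(i,\epsilon,+)$ to $(i,\epsilon,-)$, $(i+1,0,-)$ and $(i+1,1,-)$. The group $X=\ZZ_2\wr\D_{2p}$ acts on this graph, with a reflection sending $(i,\epsilon,\pm)$ to $(-i,\epsilon,\mp)$. Let $R\cong\ZZ_2\times\D_{2p}$ be generated by the center of $X$ and the top group.

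(ii) The group $X=\PGL_2(7)$ acts on the Heawood graph, and its subgroup $R=\ZZ_7{:}\ZZ_6$ is regular on arcs. Let $\Ga$ be the truncation of the Heawood graph. Here $\O^2(R)=\ZZ_7{:}\ZZ_3$.

(iii) For $\A_{2^r-1}$ with $r\ge4$, use the graphs of \cite{CXZ}. For $r=3$, put
\begin{gather*}
x_1=(1\,2)(3\,5)(4\,8)(6\,7),\qquad x_2=(1\,3)(2\,5)(4\,6)(7\,8),\\
x_3=(1\,4)(2\,7)(3\,6)(5\,8),\qquad a=(2\,4)(5\,6)(7\,8),\qquad b=(2\,3)(6\,8).
\end{gather*}
Then $H=\l x_1,x_2,x_3\r\cong\D_8$ is regular on eight points, $x_1^a=x_3$, $x_2^a=x_2$ and $x_1^b=x_2$. The group $X=\l H,a,b\r$ contains $ba=(2\,3\,4)(5\,6\,7\,8)$, and $\{1,2,3,4\}$ is not a block. So $X$ is primitive and contains a $3$-cycle and an odd permutation, whence $X=\Sy_8$. Join the cosets $Hx$ and $Hy$ when $yx^{-1}\in HaH\cup HbH$. This gives a connected cubic graph on which $R=\Sy_7$ is regular.
\end{remark}

\section{The proof of Theorem \ref{th-3}}\label{sct=cay}

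\begin{lemma}\label{alt}
Let $Y$ satisfy Hypothesis {\rm\ref{hypo}} in place of $G$. Let $R$ be a vertex-transitive subgroup of $Y$ which has no subgroup of index $2$ and is not normal in $Y$. Then $G=\O^2(Y)$ contains $R$ and has a normal subgroup $K$ with
\[G/K\cong\A_{2^m}\quad\mbox{and}\quad RK/K\cong\A_{2^m-1}\]
for some $m\ge4$. Here $RK/K$ is a point-stabilizer.
\end{lemma}
\proof
We have $R=\O^2(R)\le G$, and $R\ne G$ as $G\unlhd Y$. So $G$ satisfies Hypothesis \ref{hypo}, and it has no subgroup of index $2$. Let $M$ be a maximal subgroup of $G$ containing $R$, and let $K=\Core_G(M)$. By Theorem \ref{th-1}, $G/K\cong\A_{2^m}$ with point-stabilizer $M/K\cong\A_{2^m-1}$, where $m\ge4$. The index of $RK/K$ in $M/K$ is a power of $2$, and so $RK=M$ by Lemma \ref{prim}~(1).
\qed

\vskip 5pt
Let $R$ and $\Ga$ be as in Theorem \ref{th-3}, and put $X=\Aut(\Ga)$.

{\bf Case 1}. Assume that $\Ga$ is symmetric, and let $K=\Core_X(R)$. Then $K\ne R$, and so $K$ has $|R:K|\ge3$ orbits. By Lemma \ref{quot}, $\Ga_K$ is a connected symmetric cubic Cayley graph of $R/K$. The group $R/K$ is core-free in $X/K$, and hence in $\Aut(\Ga_K)$. By Lemma \ref{corefree}, $R/K\cong\A_{47}$. If $R$ is simple, then $K=1$ and $X\cong\A_{48}$, as at Line 1 of Table \ref{exceptions}.

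{\bf Case 2}. Assume that $\Ga$ is not symmetric. Then $X$ satisfies Hypothesis \ref{hypo}. Let $G=\O^2(X)$, and take $K$ and $m$ from Lemma \ref{alt}. Then $R$ has the quotient $\A_{2^m-1}$ with $m\ge4$.

Suppose from now on that $R$ is simple. Then $R\cong\A_{2^m-1}$ and $R\cap K=1$. Hence $|K|$ divides $|G:R|$, and $K$ is a $2$-group. The only nonabelian composition factor of $KR$ is $R$, which is not an alternating group of degree a power of $2$. By Lemma \ref{alt} with $Y=KR$, it follows that $R\unlhd KR$. Thus $R\le\C_G(K)$. Since $G=RG_\a$, the quotient $G/\C_G(K)$ is a $2$-group. It is therefore trivial, and $K$ is central in $G$.

Now $G/G'$ is a $2$-group, since $R\le G'$, and so $G$ is perfect. Thus $G$ is $\A_{2^m}$ or its double cover. In the double cover, both preimages of a product of two disjoint transpositions have order $4$. But $R$ contains an involution whose image in $G/K$ is such a product. Therefore $K=1$ and $G\cong\A_{2^m}$.

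Finally, define the involutions $x_i$ and the subgroup $D$ for the group $X$. Then $X/D$ is a solvable quotient of $R$, by Lemma \ref{D}, and so $X=D$. Thus the $2$-group $X/G$ is generated by conjugates of the image of $x_1$. Its Frattini quotient is cyclic, so $X/G$ is cyclic of order at most $2$. This gives Line 2 of Table \ref{exceptions}.

Conversely, $\A_{47}$ has a nonnormal connected cubic Cayley graph by Lemma \ref{corefree}. Chen, Xia and Zhou \cite{CXZ} constructed one on $\A_{2^m-1}$ for each $m\ge4$. The theorem is proved. \qed

\begin{remark}\label{val4}
Theorem \ref{th-3} has no analogue in valency $4$. Let $T$ be a nonabelian simple group generated by involutions $s$, $k$ and $a$ with $ak=ka$. For instance, one may take $T=\PSL_2(q)$ with $q\ge11$, see \cite{SC}. Then $\Cay(T,\{s,ksk,a,ak\})$ is connected of valency $4$. Let $B=\l s,k\r$, and let $\varphi$ send $x$ to $kx$ for $x\in B$ and fix all other vertices.

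The edges given by $s$ and $ksk$ lie inside the cosets $Bx$, and $\varphi$ preserves them. The edges given by $a$ and $ak$ join each pair $\{x,kx\}$ completely to the pair $\{ax,kax\}$, and $\varphi$ preserves every such pair. So $\varphi$ is a nontrivial automorphism fixing more than half of the vertices. No nontrivial element of $T{:}\Aut(T)$ does this, and hence the graph is not normal.
\end{remark}

\end{document}
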